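\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\SG}{\mathfrak S}
\newcommand{\Mat}{\mathsf{Match}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ih}{\mathrm{ih}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
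\newcommand{\PK}[1]{\mathrm{Pf}^{\mathrm{KL}}_{#1}}
\newcommand{\PC}[1]{\mathrm{Pf}^{\mathrm{con}}_{#1}}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfg}{\mathsf g}
\newcommand{\ep}{\epsilon}

\title[A shifted analogue of Haiman's theorem]
{Schur $Q$-positivity of pfaffinants and a shifted analogue of Haiman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur $Q$-function, Pfaffinant, Kazhdan--Lusztig--Vogan polynomial, Characteristic cycle, Orthogonal Grassmannian}
\subjclass[2020]{05E05, 05E10, 14M15, 15A15}

\begin{document}

\begin{abstract}
In this paper, we prove an analogue for Schur $Q$-functions of Haiman's theorem on Kazhdan--Lusztig immanants of Jacobi--Trudi matrices.
We construct two bases of the full space of pfaffinants, one from Kazhdan--Lusztig--Vogan polynomials and one from conormal varieties.
We show that every element of either basis is Schur $Q$-positive on every generalized $Q$-Jacobi--Trudi matrix, straight or skew.
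The coefficients are intersection numbers on an orthogonal Grassmannian.
Furthermore, both bases are nonnegative on planar networks.
The conormal basis contains the Temperley--Lieb pfaffinants, and a product of any number of complementary Pfaffians expands nonnegatively in it.
This provides the Pfaffian analogue of the dual canonical basis sought by Lam and Pylyavskyy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schur $Q$-functions originate in the projective representation theory of symmetric groups, and they play the role of Schur functions for shifted shapes.
Stembridge \cite{97Stem} placed them in the peak ring, where they expand nonnegatively in peak functions.
Two further bases of this ring, the quasisymmetric Schur $Q$-functions and the peak Young quasisymmetric Schur functions, were constructed by Jing and Li \cite{15JL} and by Searles \cite{25Searles}.
Choi, Nam, and Oh \cite{24CNO} and, independently, Searles and Slattery-Holmes \cite{24SS} proved that the first expands nonnegatively in the second.
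The second basis contains all Schur $Q$-functions.
Hence, for a symmetric element of the peak ring, positivity in this basis amounts to Schur $Q$-positivity, and one would like a general mechanism that produces it.

For Schur functions, such a mechanism was found by Haiman \cite{93Haiman}.
In the formulation of Rhoades and Skandera \cite{06RS}, his theorem says that every Kazhdan--Lusztig immanant of a generalized Jacobi--Trudi matrix is Schur positive.
These immanants form the multilinear part of the dual canonical basis.
Haiman's theorem settled a conjecture of Stembridge on character immanants, and it was the key to the inequalities of Lam, Postnikov, and Pylyavskyy \cite{07LPP} (see \cite{26CCPS,26NP} for recent developments).

The search for a shifted counterpart was begun by Lam and Pylyavskyy \cite{08LP}.
They replaced immanants by their Pfaffian analogues, called \emph{pfaffinants}, and looked for pfaffinants with the following properties:
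\begin{enumerate}[label = {\rm (P\arabic*)}]
\item products of complementary Pfaffians expand positively in them,
\item they are nonnegative on the matrices of planar networks, and
\item they are Schur $Q$-positive on $Q$-Jacobi--Trudi matrices.
\end{enumerate}
They constructed the Temperley--Lieb pfaffinants, proved (P1) and (P2) for them, and conjectured (P3).
These span only the products of \emph{two} complementary Pfaffians.
For a $2n\times 2n$ matrix this is a subspace of dimension $\binom{2n-1}{n}$ in a space of dimension $(2n-1)!!$.
Lam and Pylyavskyy pointed out that a Pfaffian analogue of the entire dual canonical basis was missing \cite[Section 1]{08LP}.
To our knowledge, none has been found since.

We now turn to the objects studied here.
Let $l\ge r\ge 0$ with $l-r$ even.
Let $\Mat(l,r)$ be the set of perfect matchings of $\{1,\dots,l\}\sqcup\{1',\dots,r'\}$ in which no two primed vertices are joined.
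A pfaffinant is a linear combination $f$ of the monomials $a_M:=\prod_{e\in M}a_e$, where $M\in\Mat(l,r)$.
Given sequences of nonnegative integers
\[
\alpha=(\alpha_1\le\dots\le\alpha_l)\quad\text{and}\quad\beta=(\beta_1\ge\dots\ge\beta_r),
\]
we write $f[\alpha/\beta]$ for the result of the substitution
\begin{equation}\label{eq: substitution}
a_{ij}\mapsto Q_{(\alpha_j,\alpha_i)}\quad(i<j),\qquad a_{ij'}\mapsto q_{\alpha_i-\beta_j}.
\end{equation}
These are the entries of the generalized $Q$-Jacobi--Trudi matrix.
When each sequence has distinct parts, the Pfaffian of this matrix is a skew Schur $Q$-function \cite{91JP}.

In this paper, we construct the missing basis and prove the analogue of Haiman's theorem for it.

In Section \ref{sec: bases}, we index by $\Mat(l,r)$ the orbits $O_M$ of a Borel group on a variety of skew-symmetric forms.
With $d_M:=\dim O_M$, we define
\begin{equation}\label{eq: two bases}
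\begin{aligned}
\PK{N}&:=\sum_M(-1)^{d_N-d_M}\,\ih_N(M)\,a_M,\\
\PC{N}&:=\sum_M(-1)^{d_N-d_M}\,\Eu_N(M)\,a_M .
\end{aligned}
\end{equation}
Here $\ih_N(M)$ is the Euler characteristic of the local intersection cohomology of $\overline{O_N}$ along $O_M$, and $\Eu_N(M)$ is the local Euler obstruction.
For $r=0$, the numbers $\ih_N(M)$ are the values at $1$ of the Kazhdan--Lusztig--Vogan polynomials of $(\GL_l,\mathrm{Sp}_l)$.
For $r=l$, the $\PK{N}$ are the Kazhdan--Lusztig immanants.

In Section \ref{sec: positivity}, we prove our main result: \emph{for all $N$, $\alpha$, and $\beta$, both $\PK{N}[\alpha/\beta]$ and $\PC{N}[\alpha/\beta]$ are Schur $Q$-positive} (Theorem \ref{thm: main}).
More precisely, we construct a subvariety $Z_N$ of an orthogonal Grassmannian such that
\[
\PC{N}[\alpha/\beta]=\sum_\nu\Big(\int_{Z_N}\sigma_\nu\Big)Q_\nu ,
\]
where $\sigma_\nu$ is a Schubert class.
The $Z_N$ appear when a product of Richardson varieties, viewed as the stable subspaces of a diagonalizable operator, is degenerated by making the operator nilpotent.
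We compute the multiplicities in the limit by comparing it with a degeneration of twisted conormal bundles, to which a theorem of Ginzburg \cite{86Gin} applies.

Several ingredients have earlier sources.
The degeneration is a finite-dimensional form of the fusion of Mirkovi\'c--Vilonen cycles \cite{07MV,21BKK}.
The passage from stable subspaces to matrices is in the spirit of Mirkovi\'c and Vybornov \cite{03MVy}.
Effective cycles in affine Grassmannians were used as a source of positivity by Lam \cite{11Lam} and by Lam and Rietsch \cite{16LR}.
Richardson models of skew Schur $Q$-functions were recently applied to log-concavity in \cite{26ND}.

The final section concerns the case $r=0$, which is the setting of the problem in \cite{08LP}.
We show that the $\PC{N}$ satisfy (P1) for any number of factors (Theorem \ref{thm: products}), that both bases satisfy (P2) (Theorem \ref{thm: networks}), and that the Temperley--Lieb pfaffinants are among the $\PC{N}$ (Proposition \ref{prop: TL}).
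As an explicit application, the Pfaffian of a $Q$-Jacobi--Trudi matrix remains Schur $Q$-positive, up to a known sign, when any corner of entries is replaced by zeros (Corollary \ref{cor: corner}).

\bigskip
\noindent
{\bf Convention.}
\begin{itemize}
\item $[l]:=\{1,\dots,l\}$ and $[r]':=\{1',\dots,r'\}$, and $|\alpha|$ is the sum of the entries of $\alpha$.
\item \emph{Schur $Q$-positive} means a nonnegative integer combination of Schur $Q$-functions.
\item Varieties are complex and reduced, and may be reducible.
\item If $X$ is a variety over $\A^1$ with coordinate $\ep$, and $X$ is the closure of its part over $\ep\ne0$, then $\lim X$ is the cycle of its scheme-theoretic fiber at $\ep=0$.
\end{itemize}

\section{Preliminaries}

\subsection{Schur \texorpdfstring{$Q$}{Q}-functions and pfaffinants}

We follow \cite[III.5 and III.8]{95Mac}.
Define $q_m$ by $\sum_m q_mz^m=\prod_i(1+x_iz)/(1-x_iz)$, and let $\Gamma$ be the ring generated by the $q_m$.
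For strict partitions, we have the functions $Q_\lambda$, $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$, and $Q_{\lambda/\mu}$.
If $P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}P_\lambda$, then
\begin{equation}\label{eq: Cauchy}
Q_{\lambda/\mu}=\sum_\nu f^\lambda_{\mu\nu}Q_\nu
\quad\text{and}\quad
\sum_\nu Q_\nu(x)P_\nu(y)=\prod_j\sum_m q_m(y)x_j^m .
\end{equation}

Let $I,I'$ be finite multisets of nonnegative integers.
If neither has a repeated element and $\#I\equiv\#I'\pmod 2$, we put $Q_{I/I'}:=Q_{\lambda/\mu}$, where $\lambda$ and $\mu$ consist of the positive elements of $I$ and $I'$.
Otherwise we put $Q_{I/I'}:=0$.
The entries in \eqref{eq: substitution} are then
\[
Q_{(\alpha_j,\alpha_i)}=Q_{\{\alpha_i,\alpha_j\}/\emptyset}
\quad\text{and}\quad
q_{\alpha_i-\beta_j}=Q_{\{\alpha_i\}/\{\beta_j\}} .
\]

Let $\mathcal P_{l,r}:=\bigoplus_{M\in\Mat(l,r)}\Z a_M$.
When $r=0$, we write $f[\alpha]$ for $f[\alpha/\emptyset]$, and we regard $f$ as a function of a skew-symmetric matrix $(a_{ij})$.
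For $I\subseteq[l]$, let $\pf_I$ be the Pfaffian of the principal submatrix on $I$, which is zero if $\#I$ is odd.
Schur's Pfaffian identity says that $\pf_I[\alpha]=Q_{\{\alpha_i\,\mid\, i\in I\}/\emptyset}$.

\begin{lemma}\label{lem: specialization}
Let $f\in\mathcal P_{l,0}$, and let $f(y)$ be its value at $a_{ij}=(y_j-y_i)/(y_j+y_i)$.
\begin{enumerate}[label = {\rm (\alph*)}]
\item If $\alpha_1>0$ and $f[\alpha]$ is Schur $Q$-positive, then $f(\alpha)\ge0$.
\item If $f[\alpha]=0$ for all $\alpha$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Schur's formula for the number of standard shifted tableaux, the homomorphism $q_m\mapsto 1/m!$ sends $Q_\lambda$ to the positive number
\[
\prod_i\frac1{\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\]
Hence it sends $f[\alpha]$ to $f(\alpha)/\prod_i\alpha_i!$, which proves (a).
In (b), it follows that the rational function $f(y)$ is zero.
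Multiply it by $\prod_{ij\in M}(y_i+y_j)$ and restrict to the subspace on which these factors vanish.
Only the term of $M$ survives, so the coefficient of $a_M$ is zero.
\end{proof}

\subsection{Orthogonal Grassmannians}

For a vector space $E$, let $\OG(E)$ be the variety of maximal isotropic subspaces of $E\oplus E^*$ for the standard symmetric form.
We keep both connected components.
A point $W\in\OG(E)$ is equivalent to a pair consisting of a subspace $K=K(W)\subseteq E$ and a skew-symmetric form $\omega$ on $K$, by
\[
W=\{u+\xi \mid u\in K,\ \xi|_K=\omega(u,\cdot)\}.
\]
This correspondence is algebraic in both directions when $\dim K$ is fixed.
We put $K'=K'(W):=W\cap E=\ker\omega$.
For an operator $\tau$ on $E$, we call $W$ \emph{$\tau$-stable} if it is stable under $\tau\oplus\tau^*$.
Equivalently, $\tau K\subseteq K$ and $\omega(\tau u,v)=\omega(u,\tau v)$ for $u,v\in K$.

Let $U$ have basis $e_0,\dots,e_{n-1}$, and let $U_{\le m}$ and $U_{\ge m}$ be the spans of the $e_i$ with $i\le m$ and $i\ge m$.
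For $I\subseteq\{0,\dots,n-1\}$, define
\begin{align*}
C_I&:=\{W\in\OG(U)\mid K\cap U_{\le m}\ne K\cap U_{\le m-1}\text{ exactly for }m\in I\},\\
C^I&:=\{W\in\OG(U)\mid K'\cap U_{\ge m}\ne K'\cap U_{\ge m+1}\text{ exactly for }m\in I\}.
\end{align*}
These are the Schubert cells of two opposite Borel subgroups.
They lie in the component given by the parity of $\#I$, and $\dim C_I=\operatorname{codim}C^I=\sum_{m\in I}m$.
A nonempty intersection $C_I\cap C^{I'}$ is irreducible and transversal, and the class of its closure is the product of the two Schubert classes \cite{05Brion}.

On either component, let $\sigma_\nu$ be the class of $\overline{C^I}$, where $\nu$ consists of the positive elements of $I$.
Put $\sigma_\nu:=0$ if $\nu_1\ge n$.
Let $\mathcal W$ be the tautological bundle.
Pragacz \cite[Section 6]{91Pra} proved that $q_m\mapsto c_m(\mathcal W^\vee)$ defines a ring homomorphism from $\Gamma\otimes\mathbb Q$ to the rational cohomology, and that it sends $P_\nu$ to $\sigma_\nu$.
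For a cycle $Z$ on $\OG(E)$, we define
\begin{equation}\label{eq: ch}
\ch(Z):=\int_Z\prod_j\sum_m c_m(\mathcal W^\vee)\,x_j^m=\sum_\nu\Big(\int_Z\sigma_\nu\Big)Q_\nu .
\end{equation}
The second equality follows from \eqref{eq: Cauchy}.
Note that $\ch(Z)$ depends only on the homology class of $Z$.

\begin{lemma}\label{lem: ch}
\begin{enumerate}[label = {\rm (\alph*)}]
\item If $Z$ is effective, then $\ch(Z)$ is Schur $Q$-positive.
\item Under the direct sum embedding $\OG(E_1)\times\OG(E_2)\to\OG(E_1\oplus E_2)$, we have $\ch(Z_1\times Z_2)=\ch(Z_1)\ch(Z_2)$.
\item $\ch(\overline{C_I\cap C^{I'}})=Q_{I/I'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Kleiman's transversality theorem, and (b) from the Whitney formula.
For (c), both sides vanish if the parities differ.
Otherwise, let $\lambda$ and $\mu$ correspond to $I$ and $I'$.
The coefficient of $Q_\nu$ on the left is $\int_{\overline{C_I}}\sigma_\mu\sigma_\nu=f^\lambda_{\mu\nu}$, and we apply \eqref{eq: Cauchy}.
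\end{proof}

\subsection{Characteristic cycles}

Let $X$ be a smooth variety.
The \emph{characteristic cycle} map $\CC$ is the isomorphism from constructible functions on $X$ to conic Lagrangian cycles in $T^*X$ that sends $(-1)^{\dim Z}\Eu_Z$ to the conormal variety of $Z$, for each irreducible closed $Z\subseteq X$.
The local Euler obstruction $\Eu_Z$ is supported on $Z$ and equals $1$ at its smooth points.
We need two facts.
\begin{enumerate}[label = {\rm (C\arabic*)}]
\item If $\varphi$ is the stalkwise Euler characteristic of a perverse sheaf, then $\CC(\varphi)$ is effective (see \cite[Chapters 4 and 5]{04Dimca}).
\item Let $Z\subseteq X$ be smooth, irreducible, and locally closed. Suppose that $Z=\overline Z\cap\{h\ne0\}$ for a regular function $h$ on $X$. Then
\[
\CC\big((-1)^{\dim Z}1_Z\big)=\lim\overline{\{(\ep,\ \xi+\ep\,d\log h)\mid \ep\neq0,\ \xi\in T^*_ZX\}},
\]
where the closure is taken in $\A^1\times T^*X$.
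\end{enumerate}
The second is Ginzburg's theorem on open embeddings \cite[Theorem 3.2]{86Gin}, applied to the constant sheaf on $Z$ (see also \cite{96SV}).

\section{Two bases of pfaffinants arising from skew-symmetric forms}\label{sec: bases}

In this section, we introduce the two bases and realize each monomial $a_M$ as the limit of an explicit family of varieties.

\subsection{Borel orbits and their conormal varieties}

Let $v_1,\dots,v_l$ and $v'_1,\dots,v'_r$ be the standard bases of $\C^l$ and $\C^r$.
Define $\Omega=\Omega_{l,r}$ to be the variety of pairs $(\omega,\delta)$, where $\omega$ is a skew-symmetric form on $\C^l$ and $\delta:\C^r\to\C^l$ is an injective linear map with image $\ker\omega$.
The group $\GL_l\times\GL_r$ acts on $\Omega$, and $\GL_l$ acts transitively.
Let $B$ be the subgroup of pairs of upper triangular matrices.
Then
\begin{equation}\label{eq: dim}
\dim\Omega=lr+\binom{l-r}2=\binom l2+\binom{r+1}2=\dim B-l .
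\end{equation}
For $M\in\Mat(l,r)$, define $x_M\in\Omega$ by $\delta v'_j=v_i$ for each edge $ij'$, and by $\omega(v_i,v_j)=-\omega(v_j,v_i)=1$ for each edge $ij$ with $i<j$.
All other entries of $\omega$ are zero.
Let $O_M:=B\cdot x_M$.

\begin{lemma}\label{lem: orbits}
\begin{enumerate}[label = {\rm (\alph*)}]
\item The $O_M$ are distinct and are all the $B$-orbits on $\Omega$.
\item The cotangent space at $(\omega,\delta)$ is the space of $l\times l$ matrices $t$ with $t^{T}\omega=\omega t$.
For such $t$, there is a unique $t'$ with $t\delta=\delta t'$.
The pairing of $t$ with the vector field of $(\xi,\xi')\in\mathfrak{gl}_l\oplus\mathfrak{gl}_r$ is $\tr(t\xi)-\tr(t'\xi')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Gaussian elimination, $B$ carries $\delta$ to a unique map of the form $v'_j\mapsto v_{w(j)}$.
Then $\omega$ is a nondegenerate form on the span of the remaining $v_i$.
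Upper triangular changes of these vectors fix $\delta$ and carry $\omega$ to the form of a perfect matching (see \cite[Section 10]{90RS}).
The ranks of the upper left submatrices of $\omega$ are $B$-invariant and determine this matching.

(b) The Lie algebra of the stabilizer in $\GL_l$ consists of the $\xi$ that vanish on $\ker\omega$ and induce an element of $\mathfrak{sp}(\C^l/\ker\omega)$.
The cotangent space is its annihilator under the trace form.
This consists of the $t$ that preserve $\ker\omega$ and are self-adjoint on the quotient, which is the stated condition.
Finally, $(0,\xi')$ has the same tangent vector as $(\xi,0)$ for any $\xi$ with image in $\ker\omega$ and $\xi\delta=-\delta\xi'$.
For such $\xi$ we have $\tr(t\xi)=-\tr(t'\xi')$.
\end{proof}

Let $\Lambda\subseteq T^*\Omega$ be the locus where $t$ and $t'$ are strictly upper triangular.
By Lemma \ref{lem: orbits}, it is the union of the conormal bundles of the orbits.
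Its irreducible components are therefore the conormal varieties $\Lambda_M:=\overline{T^*_{O_M}\Omega}$, each of dimension $\dim\Omega$.
The map $\CC$ identifies the $B$-invariant constructible functions with $\bigoplus_M\Z\Lambda_M$.
So we have an isomorphism
\[
\psi:\bigoplus_M\Z\Lambda_M\longrightarrow\mathcal P_{l,r},\qquad \CC\big((-1)^{d_M}1_{O_M}\big)\longmapsto a_M .
\]

\begin{definition}
Let $N\in\Mat(l,r)$, and let $\mathrm{IC}_N$ be the intersection complex of $\overline{O_N}$.
The \emph{Kazhdan--Lusztig pfaffinant} and the \emph{conormal pfaffinant} of $N$ are
\[
\PK{N}:=\psi(\CC(\chi(\mathrm{IC}_N)))\quad\text{and}\quad\PC{N}:=\psi(\Lambda_N),
\]
where $\chi$ is the stalkwise Euler characteristic.
\end{definition}

Writing out the definition gives \eqref{eq: two bases}.
Both families are unitriangular with respect to the monomials, so they are bases of $\mathcal P_{l,r}$.
By (C1),
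\begin{equation}\label{eq: KL to con}
\PK{N}\in\sum_M\Z_{\ge0}\,\PC{M}.
\end{equation}

\begin{remark}
(a) If $r=l$, then $\Omega=\GL_l$ and the $O_M$ are the Bruhat cells.
After the columns are reversed, the $\PK{N}$ are the immanants of \cite{06RS}.

(b) If $r=0$, then $\Omega=\GL_l/\mathrm{Sp}_l$, and $\ih_N(M)$ is the value at $1$ of a polynomial of Lusztig and Vogan \cite{83LV}.
The automorphism $\omega\mapsto w_0\omega^{-1}w_0$ permutes the orbits by reversing the order of $[l]$.
Hence it does not matter whether $\alpha$ is listed increasingly, as here, or decreasingly, as in \cite{08LP}.

(c) For skew shapes, the basis has to depend on $r$.
Indeed, the Temperley--Lieb pfaffinants $\pf_{[4]}$ and $a_{13}a_{24}-a_{14}a_{23}$ are negatives of each other when $a_{34}=0$.
They cannot both be positive on a matrix with a $2\times2$ zero block.
\end{remark}

\subsection{Cycles attached to colorings}

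A \emph{coloring} is a function $c:[l]\sqcup[r]'\to\Z$.
For $\ep\ne0$, let $X_c(\ep)\subseteq T^*\Omega$ be the closed subvariety on which $t$ is diagonalizable, $t$ and $t'$ are upper triangular, and
\[
t_{ii}=\ep\,c(i),\qquad t'_{jj}=\ep\,c(j').
\]
Let $X_c$ be the closure of $\bigcup_{\ep\ne0}\{\ep\}\times X_c(\ep)$ in $\A^1\times T^*\Omega$, and put $L_c:=\lim X_c$.

\begin{lemma}\label{lem: Lc}
The variety $X_c(\ep)$ is empty or irreducible of dimension $\dim\Omega$.
The cycle $L_c$ is a nonnegative integer combination of the $\Lambda_M$.
\end{lemma}
\begin{proof}
Let $l_s$ and $r_s$ be the numbers of unprimed and primed vertices of color $s$.
The pairs $(t,t')$ that occur are $B$-conjugate to the pair of their diagonal parts.
This conjugacy class has dimension $\sum_{s<s'}(l_sl_{s'}+r_sr_{s'})$.
Over the diagonal pair, $\omega$ and $\delta$ are block diagonal with respect to the colors.
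So the fiber is $\prod_s\Omega_{l_s,r_s}$, where a factor is empty unless $l_s-r_s$ is even and nonnegative.
The first assertion now follows from \eqref{eq: dim}.
The cycle $L_c$ is thus effective, of pure dimension $\dim\Omega$, and supported in $\Lambda$.
\end{proof}

\begin{lemma}\label{lem: Ginzburg}
For every $M\in\Mat(l,r)$, there is a coloring $c$ whose color classes are the edges of $M$ and for which $\psi(L_c)=a_M$.
\end{lemma}
\begin{proof}
To a coloring $c$, attach the character $\chi_c(b,b')=\prod_ib_{ii}^{c(i)}\prod_j(b'_{jj})^{-c(j')}$ of $B$.
We say that a function $h$ has weight $c$ if $h(b\cdot x)=\chi_c(b)h(x)$ for $b\in B$.
Let $V$ be the closure of $O_M$ in the vector space of all pairs of matrices $(\omega,\delta)$.
By the Lie--Kolchin theorem, the ideal of $V\setminus O_M$ in $\C[V]$ contains a nonzero function $h_0$ of some weight $c_0$.
Then $O_M=V\cap\{h_0\ne0\}$.
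The character $\chi_{c_0}$ is trivial on the diagonal matrices fixing $x_M$, so $c_0$ is constant on each edge of $M$.

Next, choose a coloring $c_1$ whose color classes are the edges of $M$.
The matrix $\mathrm{diag}(c_1(1),\dots,c_1(l))$ is a covector at $x_M$.
By Lemma \ref{lem: orbits}(b), $d\chi_{c_1}$ therefore vanishes on the Lie algebra of the stabilizer of $x_M$ in $B$.
After multiplying $c_1$ by a positive integer, we may assume that $\chi_{c_1}$ is trivial on this stabilizer.
Then $O_M$ carries an invertible function $h_1$ of weight $c_1$.

For large $m$, the function $h:=h_1h_0^m$ is regular on $V$ and vanishes exactly on $V\setminus O_M$.
Also, the color classes of its weight $c:=c_1+mc_0$ are the edges of $M$.
Extend $h$ to a polynomial.
By Lemma \ref{lem: orbits}(b), the variety $T^*_{O_M}\Omega+\ep\,d\log h$ consists of the covectors over $O_M$ for which $t$ and $t'$ are upper triangular with diagonals $\ep c$.
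It contains $X_c(\ep)$, because in the proof of Lemma \ref{lem: Lc} the fiber $\prod_s\Omega_{l_s,r_s}$ is now the torus orbit of $x_M$.
Both varieties are irreducible of the same dimension and $X_c(\ep)$ is closed, so they are equal.
The assertion follows from (C2).
\end{proof}

\section{The expansion of pfaffinants in the basis \texorpdfstring{$\{Q_\nu\}$}{Q}}\label{sec: positivity}

Throughout this section, we fix $\alpha$ and $\beta$, and choose $n=\dim U$ larger than all of their entries.
We also fix a nonempty finite set $S\subset\Z$ of colors with $k:=\#S\ge l$.

\subsection{Stable isotropic subspaces and their frames}

For $\ep\in\C$, let
\[
R_\ep:=\C[z]\Big/\Big(\prod_{s\in S}(z-\ep s)\Big).
\]
The basis $1,z,\dots,z^{k-1}$ identifies every $R_\ep$ with one vector space $R$.
Put $E:=U\otimes R$, $E_{\le m}:=U_{\le m}\otimes R$, and $E_{\ge m}:=U_{\ge m}\otimes R$.
Let $\tau_\ep$ be the operator on $E$ given by multiplication by $z$ in $R_\ep$.

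We say that $W\in\OG(E)$ has \emph{type} $(\alpha,\beta)$ if, for all $m$,
\[
\dim(K\cap E_{\le m})=\#\{i\mid\alpha_i\le m\}
\quad\text{and}\quad
\dim(K'\cap E_{\ge m})=\#\{j\mid\beta_j\ge m\}.
\]
Every $W$ has exactly one type, and having a given type is a locally closed condition.

Let $\mathcal F$ be the variety of tuples $(\ep,W,(u_i),(u'_j))$ such that
\begin{itemize}
\item $W$ is $\tau_\ep$-stable and has type $(\alpha,\beta)$,
\item $(u_i)$ is a basis of $K$ with $u_i\in E_{\le\alpha_i}$,
\item $(u'_j)$ is a basis of $K'$ with $u'_j\in E_{\ge\beta_j}$, and
\item $\tau_\ep$ is upper triangular in both bases.
\end{itemize}
Let $\mathcal M\subseteq\A^1\times T^*\Omega$ be the closed subvariety on which $t$ and $t'$ are upper triangular and $\prod_{s\in S}(t-\ep s)=0$.
Its fiber at $\ep=0$ is $\Lambda$, and it contains $X_c$ whenever $c$ takes values in $S$.
We have two morphisms
\[
\mathcal M\xleftarrow{\ \sfp\ }\mathcal F\xrightarrow{\ \sfg\ }\A^1\times\OG(E).
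\]
Here $\sfg$ forgets the bases, and $\sfp$ records $\ep$ and the matrices of $\omega$, of the inclusion $K'\subseteq K$, and of $\tau_\ep|_K$.
The group $B$ acts freely on $\mathcal F$ by changing the bases.
The map $\sfp$ is equivariant and $\sfg$ is invariant.

\begin{lemma}\label{lem: smooth}
The map $\sfp$ identifies $\mathcal F$ with an open subset of a vector bundle of rank $|\alpha|-|\beta|+l$ over an open subset of $\mathcal M$.
In particular, $\sfp$ is smooth.
\end{lemma}
\begin{proof}
Let $\res$ extract the coefficient of $z^{k-1}$.
The bilinear form $\res(ab)$ on $R_\ep$ has determinant $\pm1$.
Fix $(\ep,\omega,\delta,t)\in\mathcal M$.
Every linear map $\phi:\C^l\to U$ then determines a unique linear map $\hat\phi:\C^l\to E$ with
\[
\res(z^h\hat\phi(v))=\phi(t^hv)\qquad\text{for all }h\ge0 .
\]
The assignment $\phi\mapsto\hat\phi$ is polynomial in $\ep$ and $t$.
It is a bijection onto the maps satisfying $\hat\phi\,t=\tau_\ep\hat\phi$, with inverse $\hat\phi\mapsto\res\circ\hat\phi$.

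Put $u_i=\hat\phi(v_i)$ and $u'_j=\hat\phi(\delta v'_j)$.
Since $t,t'$ are upper triangular and $\alpha,\beta$ are monotone, the conditions $u_i\in E_{\le\alpha_i}$ and $u'_j\in E_{\ge\beta_j}$ for all $i,j$ are equivalent to
\begin{equation}\label{eq: linear}
\phi(v_i)\in U_{\le\alpha_i}\quad\text{and}\quad\phi(\delta v'_j)\in U_{\ge\beta_j}\qquad\text{for all }i,j.
\end{equation}
Subject to \eqref{eq: linear}, it is an open condition that $\hat\phi$ be injective and that the subspace $W$ given by $(\hat\phi(\C^l),\omega)$ have type $(\alpha,\beta)$.
Thus $\mathcal F$ is an open subset of the variety of points of $\mathcal M$ together with a solution $\phi$ of \eqref{eq: linear}.

The first conditions in \eqref{eq: linear} define a vector space $H$ of dimension $|\alpha|+l$.
The second conditions define the kernel of a linear map
\[
\theta_\delta:H\longrightarrow\bigoplus_jU/U_{\ge\beta_j},
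\]
whose target has dimension $|\beta|$.
It remains to show that $\theta_\delta$ is surjective at every point in the image of $\sfp$.
Its rank is $B$-invariant, so we may assume that $\delta v'_j=v_{w(j)}$ for an injection $w$.
The nonzero vector $u'_j=u_{w(j)}$ lies in $E_{\le\alpha_{w(j)}}\cap E_{\ge\beta_j}$, and hence $\beta_j\le\alpha_{w(j)}$.
Therefore each map $U_{\le\alpha_{w(j)}}\to U/U_{\ge\beta_j}$ is surjective, and so is $\theta_\delta$.
\end{proof}

Every $\tau_0$-stable $W$ of type $(\alpha,\beta)$ lies in the image of $\sfg$, because stable partial flags can be refined to stable complete flags.
The fibers of $\sfg$ are unions of free $B$-orbits.
So Lemma \ref{lem: smooth} and \eqref{eq: dim} give
\begin{equation}\label{eq: bound}
\dim\{W\in\OG(E)\mid W\text{ is $\tau_0$-stable of type }(\alpha,\beta)\}\le|\alpha|-|\beta| .
\end{equation}
The same argument proves this bound for every other type with $\dim K\le k$.

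\begin{definition}
For $N\in\Mat(l,r)$, let $Z_N\subseteq\OG(E)$ be the closure of $\sfg(\sfp^{-1}(\Lambda_N))$, where $\Lambda_N$ is placed in the fiber $\ep=0$.
Let $\Phi:\bigoplus_N\Z\Lambda_N\to\Gamma$ be the linear map with $\Phi(\Lambda_N):=\ch(Z_N)$.
\end{definition}

By Lemma \ref{lem: smooth}, $\sfp^{-1}(\Lambda_N)$ and $Z_N$ are empty or irreducible.

\subsection{A degeneration of products of Richardson varieties}

Let $c$ be a coloring with values in $S$.
For $s\in S$, consider the multisets
\[
I_s:=\{\alpha_i\mid c(i)=s\}\quad\text{and}\quad I'_s:=\{\beta_j\mid c(j')=s\}.
\]
Let $\ep\ne0$.
Then $E$ is the direct sum of the eigenspaces of $\tau_\ep$, each a copy of $U$.
The $\tau_\ep$-stable points of $\OG(E)$ are the direct sums $\bigoplus_sW_s$ with $W_s\in\OG(U)$.
The eigenvalues of $\tau_\ep$ on $(K\cap E_{\le m})/(K\cap E_{\le m-1})$ are simple.
They are the $\ep s$ for which $W_s$ lies in a cell $C_I$ with $m\in I$.
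The analogous statement holds for $K'$.
It follows that
\begin{equation}\label{eq: generic}
\sfg\big(\sfp^{-1}(\{\ep\}\times X_c(\ep))\big)=\{\ep\}\times\prod_{s\in S}\big(C_{I_s}\cap C^{I'_s}\big),
\end{equation}
where the right side is empty if some $I_s$ or $I'_s$ has a repeated element.

Let $Y_c$ be the closure in $\A^1\times\OG(E)$ of the union of the sets \eqref{eq: generic} over $\ep\ne0$.
It is empty or irreducible of dimension $|\alpha|-|\beta|+1$, and its points are $\tau_\ep$-stable.
Over $\ep\ne0$, it is a trivial family of products of Richardson varieties.
By Lemma \ref{lem: ch},
\begin{equation}\label{eq: product}
\ch(\lim Y_c)=\prod_{s\in S}Q_{I_s/I'_s}.
\end{equation}
Let $Y_c^\circ\subseteq Y_c$ be the open subset of points of type $(\alpha,\beta)$.

\begin{lemma}\label{lem: boundary}
Every irreducible component of $\lim Y_c$ meets $Y_c^\circ$.
\end{lemma}
\begin{proof}
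Let $(\ep,W)\in Y_c$ have type $(\tilde\alpha,\tilde\beta)$.
The number $\#\{i\mid\tilde\alpha_i\ge m\}$ is the rank of the projection $W\to E/E_{\le m-1}$, so it is lower semicontinuous.
The number $\#\{j\mid\tilde\beta_j\ge m\}=\dim(W\cap E_{\ge m})$ is upper semicontinuous.
Summing over $m\ge1$, we obtain
\[
|\tilde\alpha|-|\tilde\beta|\le|\alpha|-|\beta| .
\]
Equality holds exactly on the open subset $Y^*$ where these numbers take their generic values for all $m\ge1$.
By \eqref{eq: bound}, the part of the fiber at $\ep=0$ outside $Y^*$ has dimension less than $|\alpha|-|\beta|$.
So every component of $\lim Y_c$ meets $Y^*$.
To see that $Y^*=Y_c^\circ$, we must show that the numbers of zeros in $\tilde\alpha$ and $\tilde\beta$ are constant on $Y^*$.

On $Y^*$, the spaces $W\cap(E_{\le0}\oplus E^*)$ form a vector bundle.
Their images in $E_{\le0}\oplus E_{\le0}^*$ define a morphism $W\mapsto W_0$ from $Y^*$ to $\OG(E_{\le0})$.
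Here $W_0$ is $\tau_\ep$-stable and $K(W_0)=K\cap E_{\le0}$, whose dimension is the number of zeros in $\tilde\alpha$.
Every submodule of $E_{\le0}\cong R_\ep$ is cyclic.
A skew-symmetric form on a cyclic module for which $z$ is self-adjoint is zero.
Hence $K(W_0)=K'(W_0)$.
The dimension of the left side is lower semicontinuous and that of the right side is upper semicontinuous, so both are constant.

For $\tilde\beta$, apply the same argument to the image $W^0\in\OG(E/E_{\ge1})$ of $W\cap(E\oplus(E/E_{\ge1})^*)$.
This intersection has constant dimension on $Y^*$, and $K'(W^0)=K'/(K'\cap E_{\ge1})$.
\end{proof}

\begin{lemma}\label{lem: bundle}
The map $\sfg$ restricts to a principal $B$-bundle $\sfp^{-1}(X_c)\to Y_c^\circ$.
\end{lemma}
\begin{proof}
On $Y_c^\circ$, the quotients $(K\cap E_{\le m})/(K\cap E_{\le m-1})$ form a subbundle of the trivial bundle with fiber $R$.
For $\ep\ne0$, it is the kernel of
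\[
\prod_{i\,:\,\alpha_i=m}(z-\ep\,c(i))
\]
on $R_\ep$.
This product is a monic divisor of $\prod_s(z-\ep s)$, so its kernel is a subbundle over all of $\A^1$.
By density, the two subbundles agree everywhere.
The kernels of the initial partial products then refine the filtration of $K$ to a complete flag of $\tau_\ep$-stable subbundles.
In the same way, we obtain a complete flag in $K'$.

Let $\mathcal F_c\to Y_c^\circ$ be the principal $B$-bundle of bases adapted to these two flags.
It is a closed subvariety of $\mathcal F$.
Over $\ep\ne0$ it coincides with $\sfp^{-1}(X_c)$, since a stable flag in a space with simple eigenvalues is determined by the order of the eigenvalues.
Both $\mathcal F_c$ and $\sfp^{-1}(X_c)$ are reduced and are the closures of their parts over $\ep\ne0$.
For the latter, this follows from the smoothness of $\sfp$.
Therefore they are equal.
\end{proof}

\begin{proposition}\label{prop: key}
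For every coloring $c$ with values in $S$, we have
\[
\Phi(L_c)=\prod_{s\in S}Q_{I_s/I'_s}.
\]
\end{proposition}
\begin{proof}
Write $L_c=\sum_Nm_N\Lambda_N$.
Since $\sfp$ is smooth,
\[
\lim\sfp^{-1}(X_c)=\sum_Nm_N\,\sfp^{-1}(\Lambda_N).
\]
By Lemma \ref{lem: bundle}, this cycle is also the pullback of $\lim Y_c^\circ$ under a smooth surjection with irreducible fibers.
Such a pullback preserves components and multiplicities.
Lemma \ref{lem: boundary} now gives $\lim Y_c=\sum_Nm_NZ_N$, and we conclude by \eqref{eq: product}.
\end{proof}

We can now prove the main result of this paper.

\begin{theorem}\label{thm: main}
Let $N\in\Mat(l,r)$, and let $\alpha_1\le\dots\le\alpha_l$ and $\beta_1\ge\dots\ge\beta_r$ be nonnegative integers.
Then $\PC{N}[\alpha/\beta]$ and $\PK{N}[\alpha/\beta]$ are Schur $Q$-positive.
Moreover, for every sufficiently large finite set $S$,
\[
\PC{N}[\alpha/\beta]=\sum_\nu\Big(\int_{Z_N}\sigma_\nu\Big)Q_\nu .
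\]
\end{theorem}
\begin{proof}
For each $M$, choose a coloring $c_M$ as in Lemma \ref{lem: Ginzburg}, and let $S$ contain the values of all these colorings.
Proposition \ref{prop: key} gives
\[
\Phi(L_{c_M})=a_M[\alpha/\beta]=\psi(L_{c_M})[\alpha/\beta].
\]
The cycles $L_{c_M}=\psi^{-1}(a_M)$ form a basis, so
\begin{equation}\label{eq: Phi is evaluation}
\Phi(L)=\psi(L)[\alpha/\beta]\qquad\text{for all }L\in\bigoplus_M\Z\Lambda_M .
\end{equation}
Taking $L=\Lambda_N$, we obtain $\PC{N}[\alpha/\beta]=\ch(Z_N)$.
This is Schur $Q$-positive by Lemma \ref{lem: ch}(a).
The assertion for $\PK{N}$ follows from \eqref{eq: KL to con}.
\end{proof}

In particular, all these functions expand nonnegatively in peak Young quasisymmetric Schur functions, and hence in peak functions.

\begin{remark}
When $r=l$, all the varieties $Y_c$ and $Z_N$ lie in the Grassmannian of $l$-dimensional subspaces $K\subseteq E$, up to the factor $\A^1$.
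Replace $\mathcal W^\vee$ in the first expression of \eqref{eq: ch} by the quotient bundle $E/K$.
Then effective cycles give Schur positive functions, and a linear subspace $\mathbb P^m$ gives $h_m$.
The proof above then recovers Haiman's theorem, and shows that the conormal immanants of $(h_{\alpha_i-\beta_j})$ are Schur positive as well.
\end{remark}

\section{Combinatorial properties of conormal pfaffinants}

In this section $r=0$, so that $l$ is even and $\Omega$ is the variety of nondegenerate skew-symmetric forms on $\C^l$.
Let $\mathcal C\subseteq\mathcal P_{l,0}$ be the set of nonnegative integer combinations of the $\PC{N}$.

\subsection{Products of Pfaffians and Pfaffians with a corner of zeros}

\begin{theorem}\label{thm: products}
For every coloring $c$ of $[l]$, we have
\[
\psi(L_c)=\prod_s\pf_{c^{-1}(s)} .
\]
In particular, a product of any number of complementary Pfaffians lies in $\mathcal C$.
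\end{theorem}
\begin{proof}
Enlarge $S$ to contain the values of $c$.
By \eqref{eq: Phi is evaluation}, Proposition \ref{prop: key}, and Schur's identity, the two sides have the same evaluation at every $\alpha$.
They are equal by Lemma \ref{lem: specialization}(b).
The last assertion follows from Lemma \ref{lem: Lc}.
\end{proof}

A set $\kappa$ of pairs $(i,j)$ with $1\le i<j\le l$ is called a \emph{corner} if, together with $(i,j)$, it contains every pair $(i_1,j_1)$ with $i_1\le i$, $j_1\le j$, and $i_1<j_1$.
Let $\pf^\kappa$ be the result of setting $a_{ij}=0$ for $(i,j)\in\kappa$ in $\pf_{[l]}$.

\begin{corollary}\label{cor: corner}
For every corner $\kappa$ and every $\alpha$, the function $(-1)^{\#\kappa}\,\pf^\kappa[\alpha]$ is Schur $Q$-positive.
\end{corollary}
\begin{proof}
For the coloring $c=0$, the cycle $L_c$ is the zero section.
Theorem \ref{thm: products} therefore gives
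\[
\pf_{[l]}=\sum_M(-1)^{\dim\Omega-d_M}a_M .
\]
The locus in $\Omega$ where $\omega(v_i,v_j)=0$ for all $(i,j)\in\kappa$ is $B$-stable.
It is the union of the $O_M$ for which $M$ has no edge in $\kappa$.
If it is empty, then $\pf^\kappa=0$.
Otherwise it is an open subset of a linear subspace, hence a smooth orbit closure $\overline{O_N}$ of codimension $\#\kappa$.
By \eqref{eq: two bases}, we have $\PC{N}=(-1)^{\#\kappa}\pf^\kappa$, and Theorem \ref{thm: main} applies.
\end{proof}

\begin{example}\label{ex: small}
(a) For $l=4$, the three orbit closures come from corners, and both bases consist of
\[
a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23},\qquad a_{13}a_{24}-a_{14}a_{23},\qquad a_{14}a_{23}.
\]
At $\alpha=(0,1,2,3)$, their values are $Q_{(3,2,1)}$, $2Q_{(4,2)}$, and $2Q_{(5,1)}+2Q_{(4,2)}+Q_{(3,2,1)}$.

(b) For $l=6$, the corner $\kappa=\{(1,2),(1,3),(1,4),(2,3)\}$ gives the basis element
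\[
a_{15}a_{24}a_{36}-a_{15}a_{26}a_{34}-a_{16}a_{24}a_{35}+a_{16}a_{25}a_{34}.
\]
Its conormal vectors are the matrices $t=\eta\omega$, where $\eta$ is skew-symmetric and supported on $\kappa$ above the diagonal.
Generically, $\eta$ has image $\langle v_1,\dots,v_4\rangle$ and $\omega$ is nonzero on this space, so $t^2\ne0$.
By Proposition \ref{prop: TL} below, this element lies outside the span of the Temperley--Lieb pfaffinants.
\end{example}

\subsection{Planar networks}

The group $\SG_l$ acts on $\mathcal P_{l,0}$ by $a_{ij}\mapsto a_{w(i)w(j)}$, where $a_{ji}=-a_{ij}$.
For an interval $J\subseteq[l]$, let $\Sigma_J$ be the sum of all permutations of $J$.
The proof of the next lemma uses a standard correspondence from Springer theory (compare \cite{84Hotta}).

\begin{lemma}\label{lem: symmetrizer}
For every interval $J$, we have $\Sigma_J\,\mathcal C\subseteq\mathcal C$.
\end{lemma}
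\begin{proof}
Let $G\supseteq B$ be the parabolic subgroup of $\GL_l$ whose only nontrivial diagonal block is $J$.
Write $\mathfrak g\supseteq\mathfrak b$ for the Lie algebras.
The map $\pi:G\times^B\mathfrak b\to\mathfrak g$ is a proper morphism between smooth varieties of the same dimension.
For a $B$-stable subvariety $Z\subseteq\A^1\times T^*\Omega$ on which $t\in\mathfrak b$, put $\widetilde Z:=G\times^BZ$.
We apply to these varieties the operator $\pi^!\pi_*$, formed from the base change of $\pi$ to $\{t\in\mathfrak g\}\subseteq\A^1\times T^*\Omega$ and the refined Gysin map.
It commutes with passing to the fiber at $\ep=0$ \cite[Chapter 6]{98Fulton}.

The variety $\widetilde\Lambda$ is the full preimage of the locus where $t\in\mathfrak g$ is nilpotent.
So $\pi^!\pi_*$ acts on the top-dimensional cycles of $\widetilde\Lambda$, and hence on $\bigoplus_N\Z\Lambda_N$.
The cycle $\pi_*\widetilde\Lambda_N$ is zero or a positive multiple of a variety of dimension $\dim\widetilde\Lambda$.
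The preimage of this variety lies in $\widetilde\Lambda$, so it has at most the expected dimension.
Therefore $\pi^!\pi_*\widetilde\Lambda_N$ is effective \cite[Proposition 7.1]{98Fulton}.

It remains to show that $\psi$ carries this operator to $\Sigma_J$.
Let $c$ be a coloring whose color classes are the edges of $M$, so that $\psi(L_c)=a_M$ by Theorem \ref{thm: products}.

Suppose first that an edge of $M$ lies in $J$.
For $\ep\ne0$, the $J$-block of $t$ is diagonalizable with a repeated eigenvalue.
So $\pi$ has fibers of positive dimension on $\widetilde X_c$, and $\pi_*\widetilde X_c=0$.
In this case $\Sigma_Ja_M=0$ as well.

Otherwise, the $J$-block of $t$ has distinct eigenvalues for $\ep\ne0$.
There $\pi$ is \'etale and is injective on $\widetilde X_c$.
The preimage of $\pi(\widetilde X_c)$ over $\ep\ne0$ is the disjoint union of the $\widetilde X_{c\circ w}$, where $w$ runs over the permutations of $J$.
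Hence the operator sends $L_c$ to $\sum_wL_{c\circ w}$.
No such $w$ reverses the order of the two ends of an edge of $M$.
By Theorem \ref{thm: products}, the image of this sum under $\psi$ is $\Sigma_Ja_M$.
\end{proof}

Let $A_0$ be the skew-symmetric matrix, of any size, whose entries above the diagonal are all $1$.
Stembridge \cite{90Stem} attached to a planar network with $l$ sources and an ordered set of sinks the skew-symmetric matrix with entries
\[
\sum_{u<v}(H_{iu}H_{jv}-H_{iv}H_{ju}),
\]
where $H$ is the path matrix.
This matrix is $HA_0H^T$.
If the edge weights are nonnegative, then $H$ is totally nonnegative by the Lindstr\"om--Gessel--Viennot lemma.
So (P2) follows from the next theorem.

\begin{theorem}\label{thm: networks}
Let $H$ be a totally nonnegative real matrix with $l$ rows.
Then $\PC{N}(HA_0H^T)\ge0$ and $\PK{N}(HA_0H^T)\ge0$ for all $N\in\Mat(l,0)$.
\end{theorem}
\begin{proof}
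For a real skew-symmetric matrix $A$ and a sequence $\gamma=(\gamma_1,\dots,\gamma_l)$ of indices, put $A_\gamma:=(A_{\gamma_i\gamma_j})$.
Call $A$ \emph{good} if $f(A_\gamma)\ge0$ for all $f\in\mathcal C$ and all weakly increasing $\gamma$.
Apply Theorem \ref{thm: main} and Lemma \ref{lem: specialization}(a) with $\alpha_i=m^{\gamma_i}$, and let $m\to\infty$.
This shows that $A_0$ is good.

After adding zero rows and columns, we may assume that $H$ is square.
By the theorems of Whitney and Loewner (see \cite{00FZ}), $H$ is then a limit of products of positive diagonal matrices and elementary matrices $1+yE_{h,h\pm1}$ with $y\ge0$.
It suffices to show that each such factor $H$ sends a good matrix $A$ to a good matrix $HAH^T$.
This is clear for diagonal factors.

Let $H=1+yE_{h,h\pm1}$ and $J:=\{i\mid\gamma_i=h\}$.
Let $\gamma(p)$ be the weakly increasing sequence obtained from $\gamma$ by changing $p$ of the entries $h$ to $h\pm1$.
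A pfaffinant of the Gram matrix of $l$ vectors is multilinear in these vectors.
Hence
\[
f\big((HAH^T)_\gamma\big)=\sum_{p=0}^{\#J}\frac{y^p}{p!\,(\#J-p)!}\,(\Sigma_Jf)(A_{\gamma(p)}).
\]
This is nonnegative by Lemma \ref{lem: symmetrizer}.
Finally, $\PK{N}\in\mathcal C$ by \eqref{eq: KL to con}.
\end{proof}

\subsection{Comparison with Temperley--Lieb pfaffinants}

Let $m$ be even.
A \emph{diagram} on $[m]$ is a noncrossing partial matching with no unmatched vertex under an arc.
Let $u_1<u_2<\cdots$ be its unmatched vertices.
A coloring $c:[m]\to\{\pm1\}$ is \emph{compatible} with the diagram if the two ends of each arc have different colors and $c(u_{2j-1})=c(u_{2j})$ for all $j$.

Let $m=l$, and suppose that $I=c^{-1}(1)$ has even size.
The compatible diagrams then have an even number of arcs, and they are the $I$-maximal diagrams of \cite[Section 2.5]{08LP}.
It is shown there that the Temperley--Lieb pfaffinants $\mathrm{Pfaf}_D$ are linearly independent and satisfy
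\begin{equation}\label{eq: TL}
\pf_I\,\pf_{[l]\setminus I}=\sum_{D\text{ compatible with }c}\mathrm{Pfaf}_D .
\end{equation}
It is also shown that these equations contain a unitriangular subsystem, so they determine the $\mathrm{Pfaf}_D$.

\begin{proposition}\label{prop: TL}
Every $\mathrm{Pfaf}_D$ equals $\PC{N}$ for some $N$ such that $t^2=0$ on $\Lambda_N$.
\end{proposition}
\begin{proof}
Let $\mathcal N_m$ be the variety of triples $(\ep,t,\omega)$ in which $t$ is an upper triangular $m\times m$ matrix with $t^2=\ep^2$, and $\omega$ is a possibly degenerate skew-symmetric form with $t^T\omega=\omega t$.
For $c:[m]\to\{\pm1\}$, let $\mathcal N_c$ be the closure of the locus where $\ep\ne0$ and $t$ has diagonal $\ep c$.

\begin{claim*}
Let $Z$ be an irreducible component of the fiber of $\mathcal N_m$ at $\ep=0$.
There is a diagram $D$ with the following properties.
\begin{enumerate}[label = {\rm (\roman*)}]
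\item The multiplicity of $Z$ in $\lim\mathcal N_c$ is $1$ if $c$ is compatible with $D$, and $0$ otherwise.
\item The principal submatrix of $t$ on any interval has generic rank on $Z$ equal to the number of arcs of $D$ in that interval.
\end{enumerate}
Moreover, $Z$ is determined by $D$.
\end{claim*}

We use induction on $m$.

{\it Case 1: $t_{i,i+1}$ vanishes on $Z$ for all $i$.}
Each minimal parabolic subgroup moves $Z$ inside the fiber, so it stabilizes $Z$.
Hence $Z$ is $\GL_m$-stable, which forces $t=0$ on $Z$.
Thus $Z$ is the space of all $\omega$.
Put $V_j:=\langle v_1,\dots,v_{2j}\rangle$, and consider the open set where $\omega$ is nondegenerate on every $V_j$.
There $\C^m$ is the orthogonal sum of the planes $V_j\cap V_{j-1}^\perp$.
The operator $t$ preserves each plane and is self-adjoint on it, so it acts there as a scalar.
On this open set, $\mathcal N_c$ is therefore the graph of a morphism in $(\ep,\omega)$ if $c(2j-1)=c(2j)$ for all $j$, and is empty otherwise.
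We take $D$ to have no arcs.

{\it Case 2: $t_{i,i+1}$ does not vanish on $Z$ for some $i$.}
We work on the open subset of $\mathcal N_m$ where $t_{i,i+1}\ne0$.
There $t_{i+1,i+1}=-t_{ii}$, and $\C^m$ is the direct sum of the $t$-stable subspaces
\[
F:=\langle v_{i+1},tv_{i+1}\rangle\quad\text{and}\quad F':=\ker v_i^*\cap\ker(v_i^*\circ t).
\]
For unique scalars $y_j$, the space $F$ has the basis $v_i+\sum_{j<i}y_jv_j$, $v_{i+1}$.
The space $F'$ has the basis consisting of $v_j$ for $j<i$ and $v_j+y_jv_{i+1}$ for $j>i+1$.
Together these vectors form a unitriangular change of the standard basis.
Giving $t$ is equivalent to giving $t_{ii}$, $t_{i,i+1}$, the $m-2$ scalars $y_j$, and the upper triangular matrix $t|_{F'}$.
The form $\omega$ vanishes on $F$.
Giving it is equivalent to giving $\omega|_{F'}$ and an arbitrary linear form $\omega(v_{i+1},\cdot)$ on $F'$.

Thus our open subset is isomorphic to
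\[
\big(\{t_{ii}^2=\ep^2\}\times_{\A^1}\mathcal N_{m-2}\big)\times\C^*\times\C^{2m-4}.
\]
If $c(i)=c(i+1)$, then $\mathcal N_c$ does not meet it.
Otherwise $\mathcal N_c$ corresponds to $\mathcal N_{\bar c}\times\C^*\times\C^{2m-4}$, with $t_{ii}=\ep c(i)$, where $\bar c$ is obtained by deleting $i$ and $i+1$.
The component $Z$ corresponds to a component for $m-2$.
We insert the arc $(i,i+1)$ in its diagram, and (i) and (ii) follow by induction.

By (ii), Case 2 applies to $i$ exactly when $(i,i+1)$ is an arc of $D$.
So $D$ determines $Z$, again by induction.
This proves the claim.

For $m=l$, the variety $X_c$ is the part of $\mathcal N_c$ where $\omega$ is nondegenerate.
The components of $L_c$ are certain $\Lambda_N$ on which $t^2=0$, and they are open parts of components $Z$ as in the claim.
By Theorem \ref{thm: products}, the equations \eqref{eq: TL} therefore hold with each $\mathrm{Pfaf}_D$ replaced by one such $\PC{N}$ or by zero.
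These equations have a unique solution and $\mathrm{Pfaf}_D\ne0$, so the assertion follows.
\end{proof}

Combining Theorems \ref{thm: main}, \ref{thm: products}, and \ref{thm: networks} with Proposition \ref{prop: TL}, we conclude that the conormal pfaffinants extend the Temperley--Lieb pfaffinants to a basis of the full space satisfying (P1), (P2), and (P3).

\begin{remark}
For the Kazhdan--Lusztig pfaffinants, we have proved (P2) and (P3) but not (P1).
We also do not have a tableau rule for the coefficients $\int_{Z_N}\sigma_\nu$.
Such a rule would extend the shifted Littlewood--Richardson rule, since by Theorem \ref{thm: products} and \eqref{eq: Phi is evaluation} every product of Schur $Q$-functions is a sum of functions $\ch(Z_N)$.
\end{remark}

\end{document}
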